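\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathcal H}
\newcommand{\Ca}{\mathcal C}
\newcommand{\A}{\mathfrak A}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Arg}{Arg}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\numberwithin{equation}{section}

\begin{document}
\title[Generalized Hilbert matrices on Hardy spaces]
{Sharp norm inequalities and operator ideals for generalized Hilbert matrices on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a finite positive measure on $[0,1)$ with moments $\mu_n$. Chatzifountas, Girela and Pel\'aez gave criteria for the matrix $\h_\mu=(\mu_{n+k})$ to map $H^p$ into $H^q$. We prove that, for all $0<p,q\le\infty$, the inequalities $\mu_n\le\nu_n$ imply $\|\h_\mu\|_{H^p\to H^q}\le\|\h_\nu\|_{H^p\to H^q}$, with constant one. This turns the boundedness criteria into inequalities with best constants, and it gives new exact norms of the Hilbert matrix. The main tool is a Hardy--Littlewood majorant theorem for moment sequences, valid for every exponent. We also show, for all $p$ and $q$, that membership of $\h_\mu$ in an arbitrary quasi-Banach operator ideal either follows from boundedness or is decided by an explicit diagonal or triangular matrix.
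\end{abstract}
\maketitle

\section{Introduction and main results}

We write $\D$ for the unit disc, $\T$ for its boundary and $m$ for normalized arc length on $\T$. The norm or quasi-norm of the Hardy space $H^p$, $0<p\le\infty$, is denoted by $\|\cdot\|_p$ (see \cite{D}). For a finite complex Borel measure $\sigma$ on $[0,1)$ we set
\[
\sigma_n=\int t^n\,d\sigma(t),\qquad K_t(z)=\frac1{1-tz},\qquad
\Ca\sigma(z)=\int K_t(z)\,d\sigma(t)=\sum_{n=0}^\infty\sigma_nz^n .
\]
The letters $\mu,\nu,\tau$ always stand for finite positive Borel measures on $[0,1)$.

The matrix $\h_\mu=(\mu_{n+k})_{n,k\ge0}$ sends $f=\sum a_kz^k$ formally to $\sum_n(\sum_k\mu_{n+k}a_k)z^n$. Lebesgue measure gives the Hilbert matrix $\h$. We work with the integral form
\[
\h_\mu f(z)=\Ca(f\mu)(z)=\int\frac{f(t)}{1-tz}\,d\mu(t),\qquad f\in L^1(\mu).
\]
Its norm from $H^p$ to $H^q$ is denoted by $\|\h_\mu\|_{p,q}$, and is taken to be infinite if $H^p\not\subset L^1(\mu)$. For $p<\infty$ the two forms agree when $H^p\subset L^1(\mu)$ \cite[Theorems 1 and 3]{CGP}. Conversely, this inclusion holds if $\sum\mu_ka_k$ converges for every $f\in H^p$, by \cite[Proposition 2]{CGP}, Abel's theorem and Fatou's lemma. For $p=\infty$ the two forms agree if the inner series are summed in Abel's sense.

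The Hilbert matrix is bounded on $H^p$ exactly when $1<p<\infty$ \cite{DS}, and its norm is then $\pi/\sin(\pi/p)$ \cite{DJV}. After the work of Galanopoulos and Pel\'aez \cite{GP} on $H^1$, Chatzifountas, Girela and Pel\'aez obtained the following result. We put
\[
[\mu]_s=\sup_{0\le t<1}\frac{\mu([t,1))}{(1-t)^s}.
\]

\begin{other}[{\cite[Theorems 2 and 4]{CGP}}]\label{A}
Let $0<p<\infty$, $1<q<\infty$ and $H^p\subset L^1(\mu)$. If $p\le q$, then $\h_\mu:H^p\to H^q$ is bounded if and only if $[\mu]_{1+1/p-1/q}<\infty$. If $q<p$, it is bounded if and only if $x\mapsto\int_0^{1-x}\frac{d\mu(t)}{1-t}$ is in $L^r(0,1)$, where $1/r=1/q-1/p$.
\end{other}

The same paper treats $q=1$, compactness, and the Schatten classes $\mathcal S_r(H^2)$ with $r>1$. For $q<1$ it places the range of $\h_\mu$ in the Banach envelope of $H^q$. Later work on these and related operators includes \cite{Bl,GM1,GM2}. Exact norms on Hardy spaces have recently been found for two other generalizations of $\h$ \cite{LPZ,NPW}.

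Such criteria determine the norm only up to unspecified constants. Our main result is a comparison principle in which nothing is lost.

\begin{theorem}\label{comparison}
Let $0<p,q\le\infty$. If $\mu_n\le\nu_n$ for all $n\ge0$, then
\[
\|\h_\mu\|_{p,q}\le\|\h_\nu\|_{p,q}.
\]
Moreover, $\|\h_\mu\|_{p,q}$ is the supremum of $\|\h_\mu F\|_q$ over the functions $F\in H^\infty$ with nonnegative Taylor coefficients and $\|F\|_p=1$.
\end{theorem}

This is obvious for $p=q=2$. In general, Hardy norms are not monotone in the coefficients. Hardy and Littlewood \cite{HL} observed that $|\widehat g|\le\widehat G$ implies $\|g\|_q\le\|G\|_q$ when $q$ is an even integer, and that this fails for $q=3$. For every other finite $q>2$ it fails even with a constant \cite{Ba}. We show that it holds for all exponents in the setting of moments.

\begin{theorem}\label{majorant}
Let $\sigma$ be a complex measure on $[0,1)$ with total variation measure $|\sigma|$. If $|\sigma|_n\le\tau_n$ for all $n\ge0$, then
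\[
\|\Ca\sigma\|_q\le\|\Ca\tau\|_q,\qquad 0<q\le\infty .
\]
\end{theorem}

To state the consequences we need a form of Theorem \ref{A} that covers all exponents and has no a priori hypothesis. Let $t_k=1-2^{-k}$ and $I_k=[t_k,t_{k+1})$, $k\ge0$. Put
\[
\omega_k=\begin{cases}1,&q<1,\\ k+1,&q=1,\\ 2^{k(1-1/q)},&1<q\le\infty,\end{cases}
\qquad
\tilde q=\begin{cases}q,&1<q<\infty,\\ 1,&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{range}
Let $0<p,q\le\infty$, $1/r=\max\{1/\tilde q-1/p,\,0\}$ and $v_k=2^{k/p}\omega_k\,\mu(I_k)$. Then
\[
\|\h_\mu\|_{p,q}\asymp\|\{v_k\}\|_{\ell^r}.
\]
If $q<1$ or $r<\infty$, then $\h_\mu:H^p\to H^q$ is compact whenever it is bounded. In the remaining cases it is compact if and only if $v_k\to0$.
\end{theorem}

Tolokonnikov \cite{To} described the symbols of general bounded Hankel operators from $H^p$ to $H^q$ for $0<p,q<\infty$. We therefore claim no novelty for the boundedness criterion with finite exponents. We include a short proof because its estimates are needed later. Theorem \ref{comparison} supplies the best constants.

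\begin{theorem}\label{best}
\begin{itemize}
\item[(i)] Let $0<p\le q<\infty$, $q>1$ and $s=1+1/p-1/q$. The best constants in
\[
a_{p,q}[\mu]_s\le\|\h_\mu\|_{p,q}\le b_{p,q}[\mu]_s
\]
are
\[
a_{p,q}=\inf_{0\le t<1}\frac{(1-t)^{1-1/q}\|K_t\|_q}{(1+t)^{1/p}},\qquad
b_{p,q}=\|\h_{s(1-t)^{s-1}dt}\|_{p,q}.
\]
\item[(ii)] Let $1<q<\infty$, $q\le p\le\infty$ and $1/r=1/q-1/p$. Let $\mu^\circ$ be the derivative of the least concave majorant of $x\mapsto\mu([1-x,1))$ on $[0,1]$. Then
\[
\|\mu^\circ\|_{L^r(0,1)}\lesssim\|\h_\mu\|_{p,q}\le\frac{\pi^{1-1/r}}{\sin(\pi/q)}\,\|\mu^\circ\|_{L^r(0,1)},
\]
and the constant on the right is best possible.
\item[(iii)] Let $0<q<1$, $0<p\le\infty$, and let $e_p(\mu)$ be the norm of the embedding of $H^p$ into $L^1(\mu)$. Then
\[
e_p(\mu)\le\|\h_\mu\|_{p,q}\le\gamma_q\,e_p(\mu),\qquad
\gamma_q=\Bigl(\frac{\Gamma(1-q)}{\Gamma(1-q/2)^2}\Bigr)^{1/q},
\]
and both constants are best possible. For the Hilbert matrix, $\|\h\|_{1,q}=\pi\gamma_q$.
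\item[(iv)] For $0<q\le\infty$ we have $\|\h_\mu\|_{\infty,q}=\|\Ca\mu\|_q$. In particular, $\|\h\|_{\infty,q}=\|\log(1-z)\|_q$.
\end{itemize}
\end{theorem}

The function $\mu^\circ$ is the level function of Halperin \cite{Ha}. For $p=q$ we have $\|\mu^\circ\|_{L^\infty}=[\mu]_1$, so $b_{p,p}=\pi/\sin(\pi/p)$. This case can also be deduced from the Nehari type theorem in \cite{DJV}. For $p<q$, part (i) identifies an extremal measure, but we have no closed formula for $b_{p,q}$. The value of $\|\h\|_{\infty,2}$ is contained in \cite[Theorem 1]{NPW}.

Our last theorem treats boundedness, compactness and Schatten class membership as instances of one statement. By an \emph{ideal} $\A$ we mean a family of linear spaces $\A(X,Y)$ of bounded operators, where $X,Y\in\{H^p,H^q,\ell^p,\ell^q\}$, with the following properties.
\begin{itemize}
\item For some $0<\beta\le1$, each $\A(X,Y)$ is complete under a quasi-norm $\|\cdot\|_\A\ge\|\cdot\|$ whose $\beta$-th power is subadditive.
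\item Every operator $S$ of rank one is in $\A$, with $\|S\|_\A=\|S\|$.
\item If $S\in\A$ and $U,V$ are bounded, then $USV\in\A$ and $\|USV\|_\A\le\|U\|\|S\|_\A\|V\|$.
\end{itemize}
Every quasi-Banach operator ideal has an equivalent quasi-norm of this kind \cite[Section 6.2]{Pi}. Examples are the compact, strictly singular, nuclear and $r$-summing operators.

For $q\ge1$ let $d_k=2^{k(1+1/p-1/q)}\mu(I_k)$ and define
\[
(T_\mu c)_j=\begin{cases}\sum_{k\ge j}d_kc_k,&q=1,\\ d_jc_j,&1<q<\infty,\\ \sum_{k\le j}d_kc_k,&q=\infty.\end{cases}
\]

\begin{theorem}\label{ideals}
Let $0<p\le\infty$ and let $\A$ be an ideal.
\begin{itemize}
\item[(i)] If $0<q<1$ and $\h_\mu:H^p\to H^q$ is bounded, then $\h_\mu\in\A(H^p,H^q)$.
\item[(ii)] If $1\le q\le\infty$, then $\h_\mu\in\A(H^p,H^q)$ if and only if $T_\mu\in\A(\ell^p,\ell^q)$. Moreover, $\|\h_\mu\|_\A\asymp\|T_\mu\|_\A$, with constants depending only on $p,q,\beta$.
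\end{itemize}
\end{theorem}

Reductions to diagonal operators have been used for absolutely summing Carleson embeddings and Hankel operators in \cite{LR,FHWZ}. Two applications of Theorem \ref{ideals} are given at the end of Section \ref{sec:ideals}.

The notation $X\lesssim Y$ means that $X\le CY$ with a constant depending only on the exponents involved, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Powers of complex numbers are principal powers. A measure is \emph{compactly supported} if it is carried by $[0,\rho]$ for some $\rho<1$.

\section{Preliminary results}

We use the following description of Cauchy transforms of positive measures.

\begin{other}[{\cite[Corollary 1]{LP}}]\label{B}
Let $0<\rho<1$, and let $G$ be analytic in $\D$ with $G(0)>0$. Then $G=\Ca\tau$ for a positive measure $\tau$ on $[0,\rho]$ if and only if $G$ extends analytically to $\C\setminus[1/\rho,\infty)$, is nonnegative on $(-\infty,1/\rho)$, and satisfies $\Imag G\ge0$ in the upper half-plane.
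\end{other}

Part (a) of the next lemma is known (see \cite[Section 3]{LP}). We write $P_t(\zeta)=(1-t^2)|K_t(\zeta)|^2$ for the Poisson kernel.

\begin{lemma}\label{positive}
Let $\tau\ne0$ be compactly supported, let $G=\Ca\tau$, and let $0<p,q<\infty$.
\begin{itemize}
\item[(a)] For $0<\alpha\le1$, $G^\alpha$ is the Cauchy transform of a compactly supported positive measure. The Taylor coefficients of $\log(G/G(0))$, and of $G^\alpha$ for every $\alpha\ge0$, are nonnegative.
\item[(b)] $\int_\T|G|^{q-2}G\,\bar\zeta^{\,n}\,dm\ge0$ for all $n\ge0$.
\item[(c)] The outer function $F$ with $F(0)>0$ and $|F|^p=\int P_t\,d\tau(t)$ on $\T$ is bounded and has nonnegative Taylor coefficients.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On the slit plane of Theorem \ref{B}, the function $G$ omits $(-\infty,0]$. Hence $G^\alpha$ satisfies the conditions of that theorem for $0<\alpha\le1$. Larger powers are products of these. The logarithm is the limit of $((G/G(0))^\alpha-1)/\alpha$ as $\alpha\to0^+$.

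(b) With $\alpha=q/2$, the integral equals $\int_\T G^\alpha\,\overline{\zeta^nG^{\alpha-1}}\,dm$. If $\alpha\ge1$, it is nonnegative by (a) and Parseval's formula. If $\alpha<1$, write $G^\alpha=\Ca\lambda$ with $\lambda\ge0$. By Cauchy's formula the integral is $\int t^nG(t)^{\alpha-1}\,d\lambda(t)\ge0$.

(c) Boundedness is clear. We have $P_t(e^{i\theta})=\frac{1-t^2}{1+t^2}K_x(\cos\theta)$ with $x=2t/(1+t^2)$. So $|F(e^{i\theta})|^p=G_1(\cos\theta)$, where $G_1$ is the Cauchy transform of a compactly supported positive measure. By (a), $\log|F(e^{i\theta})|$ is a constant plus a uniformly convergent series in powers of $\cos\theta$ with nonnegative coefficients. Its Fourier coefficients of nonzero index are therefore nonnegative. Thus $\log(F/F(0))$, and hence $F$, has nonnegative Taylor coefficients.
\end{proof}

The next lemma will be used when $2<q<4$. The use of the function $\Phi$ is modelled on the work of Pichorides \cite{Pic} and of Hollenbeck and Verbitsky \cite{HV}.

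\begin{lemma}\label{twopoint}
Let $1<\alpha<2$. For $w,x,y\in\C$ put
\[
\Phi(w)=|w|^\alpha\cos(\alpha\Arg w),\qquad
\Psi(x,y)=\tfrac12\bigl(|x|^{2\alpha}+|y|^{2\alpha}\bigr)-\Phi(x\bar y),
\]
where $|\Arg w|\le\pi$. Then $\Phi$ is superharmonic in $\C$. If $|x\pm y|\le|w\pm\bar w|$ for both signs, then $\Psi(x,y)\le\Psi(w,\bar w)$.
\end{lemma}

\begin{proof}
The function $\Phi$ is continuous, and harmonic off $(-\infty,0]$. Since $\sin\alpha\pi<0$, for $\theta$ near $\pi$ the value $\Phi(\rho e^{i\theta})$ is the minimum of the harmonic functions $\rho^\alpha\cos\alpha\theta$ and $\rho^\alpha\cos\alpha(2\pi-\theta)$. Its mean on $|w|=\rho$ is $\rho^\alpha\sin(\alpha\pi)/(\alpha\pi)<0=\Phi(0)$. So $\Phi$ is superharmonic.

Let $U=|x+y|/2$ and $V=|x-y|/2$. We claim that
\begin{equation}\label{psi}
\Psi(x,y)\le2\bigl(\Imag(U+iV)^\alpha\bigr)^2,\quad\text{with equality if }|x|=|y|.
\end{equation}
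This suffices. Indeed, $(U+iV)^{\alpha-1}$ lies in the closed first quadrant, so the nonnegative function $\Imag(U+iV)^\alpha$ is nondecreasing in each of $U,V\ge0$.

By continuity we may assume that $\rho=|xy|>0$. Put $A=\bigl|\log|x/y|\bigr|$ and $B=|\Arg x\bar y|$. Then
\[
\rho\cosh A=U^2+V^2,\qquad\rho\cos B=U^2-V^2,\qquad\Psi=\rho^\alpha(\cosh\alpha A-\cos\alpha B).
\]
Keep $U,V$ fixed and let these formulas define $A,B,\Psi$ as functions of $\rho$. For $|U^2-V^2|<\rho<U^2+V^2$ we get $\rho A'=-\coth A$ and $\rho B'=\cot B$, so
\[
\Psi'=\alpha\rho^{\alpha-1}\Bigl(\frac{\sin(\alpha-1)B}{\sin B}-\frac{\sinh(\alpha-1)A}{\sinh A}\Bigr).
\]
The first quotient is at least $\alpha-1$, by concavity of $\sin$ on $[0,\pi]$. The second is at most $\alpha-1$, by convexity of $\sinh$. Thus $\Psi$ is largest at $\rho=U^2+V^2$. There $A=0$ and $B=2\Arg(U+iV)$, which gives \eqref{psi}.
\end{proof}

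We turn to some dyadic estimates. For $j,k\ge0$ set
\[
\Delta_k=\{t\in\C:|t-t_k|\le\tfrac342^{-k}\},\qquad
\Omega_j=\{z\in\D:2^{-j}\le|1-z|<2^{1-j}\}.
\]
Then $\overline{I_k}\subset\Delta_k$ and $t_j\in\Omega_j$. On $\Delta_k$ we have $|1-t|\asymp1-|t|\asymp2^{-k}$. Since $|1-tz|\ge1-|t|$ and $\bigl||1-tz|-|1-z|\bigr|\le|1-t|$, it follows that
\begin{equation}\label{kernel}
|K_t(z)|\asymp2^{\min(j,k)},\qquad t\in\Delta_k,\ z\in\Omega_j .
\end{equation}

\begin{lemma}\label{dyadic}
Let $0<p\le\infty$ and $\delta>0$.
\begin{itemize}
\item[(a)] For $f$ analytic in $\D$,
\[
\bigl\|\{2^{-k/p}\sup\nolimits_{\Delta_k}|f|\}\bigr\|_{\ell^p}\lesssim\|f\|_p\lesssim\bigl\|\{2^{-j/p}\sup\nolimits_{\Omega_j}|f|\}\bigr\|_{\ell^p}.
\]
\item[(b)] If the $g_k$ are analytic in $\D$ and $|g_k|\le2^{j/p-\delta|j-k|}$ on $\Omega_j$ for all $j,k$, then $\|\sum c_kg_k\|_p\lesssim\|c\|_{\ell^p}$.
\end{itemize}
\end{lemma}

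\begin{proof}
Part (a) is trivial for $p=\infty$. For $p<\infty$, the first inequality follows from $\Delta_k\subset\{|z|\le t_{k+2}\}$ and the Hardy--Littlewood inequality $\int_0^1\max_{|z|=\rho}|f(z)|^p\,d\rho\lesssim\|f\|_p^p$ \cite[Theorem 5.11]{D}. The second holds because $m\{\zeta:\rho\zeta\in\Omega_j\}\lesssim2^{-j}$ uniformly in $\rho$. Part (b) follows from (a), since the matrix $(2^{-\delta|j-k|})$ is bounded on $\ell^p$.
\end{proof}

Fix an integer $L\ge2+1/p$ and let $\phi_k(z)=2^{k/p}w^L(1+w)^{-2L}$, where $w=2^k(1-z)$. As $\Real w>0$, we have $|\phi_k|\asymp2^{k/p-L|j-k|}$ on $\Omega_j$. In particular,
\begin{equation}\label{bump}
0<\phi_k\lesssim2^{l/p-2|k-l|}\ \text{ on }I_l,\qquad\phi_k\asymp2^{k/p}\ \text{ on }I_k .
\end{equation}
By Lemma \ref{dyadic}, the formulas
\[
Bc=\sum_kc_k\phi_k,\qquad Rg=\{2^{-j/q}g(t_j)\}_{j\ge0}
\]
define bounded operators $B:\ell^p\to H^p$ and $R:H^q\to\ell^q$.

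\section{Proofs of the main results. The comparison principle}

For $\zeta\in\T$, all the numbers $K_t(\zeta)$, $0\le t<1$, lie in one quadrant:
\begin{equation}\label{quadrant}
\Real K_t(\zeta)>0,\qquad\Imag K_t(\zeta)=t|K_t(\zeta)|^2\Imag\zeta .
\end{equation}
For an analytic function $g$ we write $g^*(z)=\overline{g(\bar z)}$.

\begin{proof}[Proof of Theorem \ref{majorant}]
Replacing $z$ by $\rho z$ amounts to replacing the measures by their images under $t\mapsto\rho t$, and this preserves the hypothesis. So we may assume that $\sigma\ne0$ and $\tau$ are compactly supported. It is enough to treat finite $q$. Let $g=\Ca\sigma$ and $G=\Ca|\sigma|$. These functions are analytic on $\overline\D$, and $\Real G>0$ there. By \eqref{quadrant},
\begin{equation}\label{pm}
|g(\zeta)\pm g(\bar\zeta)|\le\bigl|G(\zeta)\pm\overline{G(\zeta)}\bigr|,\qquad\zeta\in\T .
\end{equation}
The first three steps prove that $\|g\|_q\le\|G\|_q$.

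\emph{Step 1: $0<q\le2$.} By \eqref{pm} and the parallelogram law, $|g(\zeta)|^2+|g(\bar\zeta)|^2\le2|G(\zeta)|^2$. Concavity gives $|g(\zeta)|^q+|g(\bar\zeta)|^q\le2|G(\zeta)|^q$, and we integrate.

\emph{Step 2: $2<q<4$.} Apply Lemma \ref{twopoint} with $\alpha=q/2$. The function $\Phi(gg^*)$ is superharmonic, while $\Phi(G^2)=\Real G^q$ is harmonic. Hence
\[
\int_\T\Phi(gg^*)\,dm\le|g(0)|^q\le G(0)^q=\int_\T\Phi(G^2)\,dm .
\]
Together with \eqref{pm}, this gives
\[
\|g\|_q^q=\int_\T\bigl[\Psi(g(\zeta),g(\bar\zeta))+\Phi(gg^*)\bigr]dm
\le\int_\T\bigl[\Psi(G,\overline G)+\Phi(G^2)\bigr]dm=\|G\|_q^q .
\]

\emph{Step 3: $q\ge4$.} We prove that
\begin{equation}\label{cut}
\int_\T(|g|^2-\lambda)_+^2\,dm\le\int_\T(|G|^2-\lambda)_+^2\,dm,\qquad\lambda\ge0 .
\end{equation}
The case $q=4$ is $\lambda=0$. For $q>4$, multiply \eqref{cut} by $\lambda^{q/2-3}$ and integrate over $(0,\infty)$.

Let $w=(|g|^2-\lambda)_+$, which we may assume is not identically zero. Its Herglotz integral $h(z)=\int_\T\frac{\zeta+z}{\zeta-z}w(\zeta)\,dm(\zeta)$ is in $H^2$ and has positive real part. Put $H=\sqrt h\,\sqrt{h^*}$. Then
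\[
\Real H>0,\qquad H(t)=|h(t)|\quad(0\le t<1),\qquad H(0)=h(0),
\]
and $\|H\|_2\le\|h\|_2$ by the Cauchy--Schwarz inequality. Thus $H$ is the Herglotz integral of $W=\Real H|_\T\ge0$. We have $2\int w^2\,dm=\|h\|_2^2+h(0)^2$, and the same identity holds for $W$ and $H$. Therefore
\begin{equation}\label{W}
\int_\T W\,dm=\int_\T w\,dm,\qquad\int_\T W^2\,dm\le\int_\T w^2\,dm .
\end{equation}
On $\T$ we have the identity
\[
2(1-st)K_s(\zeta)\overline{K_t(\zeta)}=\frac{1+s\zeta}{1-s\zeta}+\frac{1+t\bar\zeta}{1-t\bar\zeta}.
\]
It yields
\begin{align*}
\int_\T w|g|^2\,dm&=\iint\frac{\overline{h(s)}+h(t)}{2(1-st)}\,d\sigma(s)\,d\bar\sigma(t)\\
&\le\iint\frac{H(s)+H(t)}{2(1-st)}\,d|\sigma|(s)\,d|\sigma|(t)=\int_\T W|G|^2\,dm .
\end{align*}
Using \eqref{W} and $W\ge0$, we obtain
\[
\|w\|_{L^2}^2=\int_\T w(|g|^2-\lambda)\,dm\le\int_\T W(|G|^2-\lambda)\,dm\le\|w\|_{L^2}\,\|(|G|^2-\lambda)_+\|_{L^2}.
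\]
This is \eqref{cut}.

\emph{Step 4: $\|G\|_q\le\|\Ca\tau\|_q$.} For $0\le x\le1$ let $G_x=\Ca((1-x)|\sigma|+x\tau)$. These functions have no zeros on $\overline\D$, and
\[
\frac d{dx}\|G_x\|_q^q=q\sum_{n=0}^\infty(\tau_n-|\sigma|_n)\Real\int_\T|G_x|^{q-2}G_x\,\bar\zeta^{\,n}\,dm .
\]
Every term is nonnegative by Lemma \ref{positive}(b).
\end{proof}

In \cite[Proposition 2]{CGP}, a function $f\in H^p$ is replaced by one of the same norm which dominates $|f|$ on $[0,1)$. To compare moments we need a replacement with nonnegative coefficients. We let it depend on $\mu$ and ask only for domination on average.

\begin{proposition}\label{replace}
Let $0<p\le\infty$ and $0<q<\infty$, let $\mu$ be compactly supported, and let $\|f\|_p=1$. There is $F\in H^\infty$ with nonnegative Taylor coefficients such that $\|F\|_p=1$ and
\[
\|\Ca(|f|\mu)\|_q\le\|\Ca(F\mu)\|_q .
\]
\end{proposition}

\begin{proof}
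By Theorem \ref{majorant}, we may take $F=1$ if $p=\infty$. By the same theorem, we may assume that $f$ is outer if $p<\infty$. Assume also that $\mu\ne0$, and let $\sigma=|f|\mu$ and $G=\Ca\sigma$. By \eqref{quadrant},
\[
d\Pi_\zeta(s,t)=\frac{\Real\bigl(K_s(\zeta)\overline{K_t(\zeta)}\bigr)}{|G(\zeta)|^2}\,d\sigma(s)\,d\sigma(t)
\]
is a symmetric probability measure for each $\zeta\in\T$. Let $dm_G=\|G\|_q^{-q}|G|^q\,dm$, and define a compactly supported probability measure $\tau$ by
\[
\int\varphi\,d\tau=\int_\T\iint\varphi(s)\,d\Pi_\zeta(s,t)\,dm_G(\zeta).
\]
For real continuous $\varphi$, two applications of Jensen's inequality give
\begin{equation}\label{jensen}
\frac{\|\Ca(e^\varphi\sigma)\|_q^q}{\|G\|_q^q}
=\int_\T\Bigl(\iint e^{\varphi(s)+\varphi(t)}\,d\Pi_\zeta\Bigr)^{q/2}dm_G
\ge\exp\Bigl(q\int\varphi\,d\tau\Bigr).
\end{equation}
Let $F$ be the function given by Lemma \ref{positive}(c) for this $\tau$, so that $\|F\|_p=1$. Take $\varphi=\log(F/|f|)$ on $[0,1)$. Since $F$ and $f$ are outer, $\varphi(t)=\int_\T P_t\log|F/f|\,dm$. By Fubini's theorem and Jensen's inequality for the probability measure $|F|^p\,dm$,
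\[
p\int\varphi\,d\tau=-\int_\T|F|^p\log\frac{|f|^p}{|F|^p}\,dm\ge-\log\int_\T|f|^p\,dm=0 .
\]
As $e^\varphi\sigma=F\mu$, the result follows from \eqref{jensen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Let $S$ be the supremum of $\|\h_\nu F\|_q$ over the functions $F$ described in the statement. Both assertions follow if we show that $\|\h_\mu\|_{p,q}\le S$, and we may assume that $S<\infty$.

Let $\|f\|_p=1$ and let $\mu^\rho$ be the restriction of $\mu$ to $[0,\rho]$. Suppose that $q<\infty$, and take $F$ from Proposition \ref{replace} for $\mu^\rho$. Then
\[
(F\mu^\rho)_n\le\sum_k\widehat F(k)\mu_{n+k}\le\sum_k\widehat F(k)\nu_{n+k}=(F\nu)_n .
\]
By Theorem \ref{majorant},
\[
\|\Ca(f\mu^\rho)\|_q\le\|\Ca(|f|\mu^\rho)\|_q\le\|\Ca(F\mu^\rho)\|_q\le\|\Ca(F\nu)\|_q\le S .
\]
If $q=\infty$, we apply this with finite exponents tending to infinity, and find again that the first two terms are at most $S$. Evaluating $\Ca(|f|\mu^\rho)$ at the origin and letting $\rho\to1$, we get
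\begin{equation}\label{embedding}
\int|f|\,d\mu\le S .
\end{equation}
So $\Ca(f\mu^\rho)\to\h_\mu f$ locally uniformly, and $\|\h_\mu f\|_q\le S$.
\end{proof}

\section{Boundedness and compactness}

\begin{proof}[Proof of Theorem \ref{range}]
Consider the matrix $M=\bigl(2^{-j/q+\min(j,k)+k/p}\mu(I_k)\bigr)_{j,k\ge0}$. If $f\in H^p$ and $c_k=2^{-k/p}\sup_{\Delta_k}|f|$, then \eqref{kernel} gives
\[
2^{-j/q}\int|f(t)K_t(z)|\,d\mu(t)\lesssim(Mc)_j,\qquad z\in\Omega_j .
\]
By Lemma \ref{dyadic}(a), $\|\h_\mu\|_{p,q}\lesssim\|M\|_{\ell^p\to\ell^q}$. Conversely, if $\h_\mu$ is bounded and $c\in\ell^p$ is nonnegative, then $(R\h_\mu Bc)_j\gtrsim(Mc)_j$ by \eqref{kernel} and \eqref{bump}. Thus $\|\h_\mu\|_{p,q}\asymp\|M\|_{\ell^p\to\ell^q}$.

For $x_k\ge0$ put $y_j=2^{-j/q}\sum_k2^{\min(j,k)}x_k$. We claim that
\begin{equation}\label{seq}
\|y\|_{\ell^q}\asymp\|\{\omega_kx_k\}\|_{\ell^{\tilde q}} .
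\end{equation}
If $q<1$, then $y_0=\sum x_k$ and $y_j\le2^{j(1-1/q)}y_0$. If $q=1$, then $\sum y_j=\sum(k+2)x_k$. If $q=\infty$, then $\sup y_j=\sum2^kx_k$. If $1<q<\infty$, then
\[
\omega_jx_j\le y_j\le\sum_k2^{-\delta|j-k|}\omega_kx_k,\qquad\delta=\min\{1/q,1-1/q\}.
\]
This proves \eqref{seq}. Hence $\|M\|$ is comparable to the norm of the diagonal operator from $\ell^p$ to $\ell^{\tilde q}$ with entries $v_k$, which is $\|v\|_{\ell^r}$.

Compactness for $q<1$ is contained in Theorem \ref{ideals}(i), proved independently below. Let $q\ge1$. Compactly supported measures induce compact operators, by Montel's theorem. If $v\in\ell^r$ with $r<\infty$, or if $r=\infty$ and $v_k\to0$, the norm estimate shows that $\h_\mu$ is a norm limit of such operators.

Finally, let $r=\infty$ and let $\h_\mu$ be compact. Since $\omega_l\to\infty$, \eqref{bump} gives
\[
\int\phi_k\,d\mu\lesssim\sum_l2^{-2|k-l|}v_l/\omega_l\longrightarrow0 .
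\]
So $\h_\mu\phi_k\to0$ pointwise, and hence in $H^q$ by compactness. Then $v_k\lesssim\|R\h_\mu\phi_k\|_{\ell^q}\to0$.
\end{proof}

\section{Best constants}

We use two known inequalities. The Fej\'er--Riesz inequality \cite[Theorem 3.13]{D} gives $\|f\|_{L^p(0,1)}\le\pi^{1/p}\|f\|_p$. The theorem of Hollenbeck and Verbitsky \cite{HV} says that the Riesz projection $P_+$ has norm $1/\sin(\pi/p)$ on $L^p(\T)$, $1<p<\infty$. We also recall that, for $0<\theta<1$,
\begin{equation}\label{gamma}
\int_\T\frac{dm}{|1-\zeta|^\theta}=\frac{\Gamma(1-\theta)}{\Gamma(1-\theta/2)^2}\sim\frac1{\pi(1-\theta)}\qquad(\theta\to1^-).
\end{equation}

\begin{proof}[Proof of Theorem \ref{best}]
Note first that $\mu_n=n\int_0^1t^{n-1}\mu([t,1))\,dt$ for $n\ge1$. So Theorem \ref{comparison} applies whenever $\mu([t,1))\le\nu([t,1))$ for all $t$. Also, for the unit mass $\delta_t$,
\begin{equation}\label{point}
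e_p(\delta_t)=(1-t^2)^{-1/p},\qquad\|\h_{\delta_t}\|_{p,q}=(1-t^2)^{-1/p}\|K_t\|_q .
\end{equation}

(i) Compare $\mu$ from above with $[\mu]_s\,s(1-t)^{s-1}dt$, and from below with $\mu([t,1))\delta_t$ for each $t$. This gives both inequalities. The constants are best possible because $[s(1-t)^{s-1}dt]_s=1$ and $[\delta_t]_s=(1-t)^{-s}$. They are positive and finite by Theorem \ref{range}.

(ii) Let $\Lambda$ be the least concave majorant in the statement. It is nondecreasing, and
\[
\Lambda(x)\le\int\min\Bigl\{1,\frac x{1-t}\Bigr\}\,d\mu(t).
\]
Hence $\Lambda(x)=\int_0^x\mu^\circ$, and
\[
\mu^\circ(x)\le\frac{\Lambda(x)}x\lesssim\sum_k2^{\min(j,k)}\mu(I_k),\qquad2^{-j-1}<x\le2^{-j}.
\]
If $r<\infty$, the lower estimate follows from Theorem \ref{range} and \eqref{seq}, with $r$ in place of $q$. If $r=\infty$, it follows from $\|\mu^\circ\|_{L^\infty}=[\mu]_1\asymp\sup v_k$.

For the upper estimate let $\psi\in L^q(0,1)$ and $1/q+1/q'=1$. For a trigonometric polynomial $h$ and $0<\rho<1$,
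\[
\Bigl|\int_\T\Ca(\psi\,dt)(\rho\zeta)\overline{h(\zeta)}\,dm\Bigr|
=\Bigl|\int_0^1\psi(t)\overline{P_+h(\rho t)}\,dt\Bigr|
\le\frac{\pi^{1/q'}}{\sin(\pi/q)}\|\psi\|_{L^q}\|h\|_{L^{q'}} .
\]
Let $d\nu=\mu^\circ(1-t)\,dt$ and take $\psi(t)=f(t)\mu^\circ(1-t)$. Then $\|\psi\|_{L^q}\le\pi^{1/p}\|f\|_p\|\mu^\circ\|_{L^r}$, so the stated bound holds for $\|\h_\nu\|_{p,q}$. Since $\nu([t,1))=\Lambda(1-t)\ge\mu([t,1))$, it holds for $\|\h_\mu\|_{p,q}$.

To prove sharpness, let $0<\theta<1$, $f(z)=(1-z)^{-\theta/p}$ and $d\mu=(1-t)^{-\theta/r}dt$. Then $\mu^\circ(x)=x^{-\theta/r}$ and $\|\mu^\circ\|_{L^r}=(1-\theta)^{-1/r}$. With $\alpha=\theta/q$, Euler's formula reads
\[
\int_0^1\frac{t^{\alpha-1}(1-t)^{-\alpha}}{1-tz}\,dt=\frac\pi{\sin\pi\alpha}(1-z)^{-\alpha}.
\]
The left side differs from $\h_\mu f(z)$ by at most $\int_0^1(t^{\alpha-1}-1)(1-t)^{-\alpha-1}dt$, which stays bounded as $\theta\to1$. By \eqref{gamma},
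\[
\lim_{\theta\to1}\frac{\|\h_\mu f\|_q}{\|f\|_p\|\mu^\circ\|_{L^r}}=\frac{\pi^{1-1/q+1/p}}{\sin(\pi/q)} .
\]

(iii) The lower estimate is \eqref{embedding} with $\nu=\mu$. For a complex measure $\sigma$, apply Theorem \ref{majorant} to its image under $t\mapsto\rho t$ and to $|\sigma|_0\delta_\rho$. Letting $\rho\to1$ gives
\[
\|\Ca\sigma\|_q\le|\sigma|_0\,\|(1-z)^{-1}\|_q=\gamma_q|\sigma|_0 ,
\]
which is the upper estimate. Both constants are sharp by \eqref{point}, with $t=0$ and $t\to1$.

The Fej\'er--Riesz inequality now gives $\|\h\|_{1,q}\le\pi\gamma_q$. Let $f_\theta=(1-\theta)(1-z)^{-\theta}$. As $\theta\to1$ we have $\|f_\theta\|_1\to1/\pi$, and the probability measures $f_\theta(t)\,dt$ concentrate at $1$. So $\h f_\theta\to(1-z)^{-1}$ locally uniformly, and $\liminf\|\h f_\theta\|_q\ge\gamma_q$.

(iv) If $\|f\|_\infty\le1$, then $\|\Ca(f\mu)\|_q\le\|\Ca\mu\|_q$ by Theorem \ref{majorant}. Equality holds for $f=1$.
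\end{proof}

\section{Operator ideals and Schatten classes}\label{sec:ideals}

On $\Delta_k$ we use the variable $u=\frac432^k(t-t_k)$. It runs over the closed unit disc, and $0\le u\le2/3$ on $I_k$. From \eqref{kernel} we get
\begin{equation}\label{difference}
|K_t(z)-K_{t_k}(z)|=|(t-t_k)zK_t(z)K_{t_k}(z)|\lesssim2^{j-|j-k|},\qquad t\in\Delta_k,\ z\in\Omega_j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ideals}(i)]
Expand $K_t=K_{t_k}+\sum_{a\ge1}g_{a,k}u^a$ on $\Delta_k$. By Cauchy's estimates, each $g_{a,k}$ satisfies the bound in \eqref{difference}. With $\varepsilon=\min\{1,(1/q-1)/2\}$ we have $2^{-j/q+j-|j-k|}\le2^{-\varepsilon(j+k)}$. So Lemma \ref{dyadic}(a) gives
\[
\|g_{a,k}\|_q+\|K_{t_{k+1}}-K_{t_k}\|_q\lesssim2^{-\varepsilon k}.
\]
For $f\in H^p$ we have, pointwise in $\D$,
\[
\h_\mu f=\int f\,d\mu+\sum_{k\ge0}(K_{t_{k+1}}-K_{t_k})\int_{[t_{k+1},1)}f\,d\mu
+\sum_{k\ge0}\sum_{a\ge1}g_{a,k}\int_{I_k}u^af\,d\mu .
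\]
Since $e_p(\mu)<\infty$, the terms are operators of rank at most one, with norms $O(2^{-\varepsilon k})$ and $O(2^{-\varepsilon k}(2/3)^a)$. Their $\beta$-th powers are summable, so the series converges in $\A$.
\end{proof}

From now on $q\ge1$, and $D:\ell^p\to\ell^q$ is the diagonal operator with entries $d_k$. All operators between sequence spaces that we construct act by absolutely convergent matrix sums, also when $p=\infty$.

\begin{lemma}\label{almost}
Suppose that $D$ is bounded, $\delta>0$ and $N\ge0$. Let $X$ be a matrix with $X_{jk}=0$ for $|j-k|<N$ and
\begin{equation}\label{ad}
|X_{jk}|\le C\sum_{l\ge0}2^{-\delta(|j-l|+|k-l|)}d_l .
\end{equation}
Then $X=\mathcal E(D)$ for a linear map $\mathcal E$ on the bounded operators from $\ell^p$ to $\ell^q$ which satisfies
\[
\|\mathcal E(Y)\|\le C\eta_N\|Y\|,\qquad\|\mathcal E(Y)\|_\A\le C\eta_N\|Y\|_\A .
\]
Here $\eta_N<\infty$ depends only on $N,\delta,\beta$, and $\eta_N\to0$ as $N\to\infty$.
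\end{lemma}

\begin{proof}
Write $X_{jk}$ as $\theta_{jk}$ times the right side of \eqref{ad}, where $|\theta_{jk}|\le1$ and $\theta_{jk}=0$ for $|j-k|<N$. For $a,b\in\mathbb Z$ define contractions of $\ell^p$ and $\ell^q$ by
\[
(V_bc)_l=c_{l+b},\qquad(U_{ab}y)_j=\theta_{j,j-a+b}\,y_{j-a},
\]
where terms with a negative index are zero. Then take
\[
\mathcal E(Y)=C\sum_{|a-b|\ge N}2^{-\delta(|a|+|b|)}U_{ab}YV_b,\qquad
\eta_N^\beta=\sum_{|a-b|\ge N}2^{-\beta\delta(|a|+|b|)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideals}(ii)]
For $c\ge0$ we have $\|T_\mu c\|_{\ell^q}=\|\{v_kc_k\}\|_{\ell^{\tilde q}}$. By Theorem \ref{range}, $T_\mu$ is bounded if and only if $\h_\mu$ is. We may assume that both are bounded.

Write $T_\mu=(\epsilon_{jk}d_k)$. Here $\epsilon_{jk}$ is the indicator of $j\le k$, $j=k$ or $j\ge k$, according as $q=1$, $1<q<\infty$ or $q=\infty$. In the same three cases let $(\nabla y)_j$ be $y_j-y_{j+1}$, $y_j$ or $y_j-y_{j-1}$, with $y_{-1}=0$. Then $\nabla$ is bounded on $\ell^q$ and $D=\nabla T_\mu$.

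Put $\kappa_t=(1-t)^{1-1/q}K_t$ and $d\lambda=(1-t)^{1/q-1}d\mu$, so that
\[
\h_\mu f=\int f(t)\kappa_t\,d\lambda(t),\qquad2^{k/p}\lambda(I_k)\asymp d_k .
\]
Let $\delta=\min\{1/q,1-1/q\}$ if $1<q<\infty$, and $\delta=1$ otherwise. Then
\begin{equation}\label{kappa}
|\kappa_t(z)-\kappa_{t_k}(z)|\lesssim2^{j/q-\delta|j-k|},\qquad t\in\Delta_k,\ z\in\Omega_j .
\end{equation}
For $1<q<\infty$, each of the two terms satisfies this bound by \eqref{kernel}. For $q=1$ it is \eqref{difference}. For $q=\infty$ the difference equals $(t_k-t)(1-z)K_t(z)K_{t_k}(z)$, and \eqref{kernel} applies again.

\emph{Sufficiency.} Suppose that $T_\mu\in\A$, so that $\|D\|_\A\le2\|T_\mu\|_\A$. On $\Delta_k$ expand
\[
f(t)=2^{k/p}\sum_{b\ge0}(E_bf)_k\,u^b,\qquad\kappa_t=\kappa_{t_k}+\sum_{a\ge1}g_{a,k}u^a ,
\]
and set $A_ay=\sum_ky_kg_{a,k}$. By Cauchy's estimates, \eqref{kappa} and Lemma \ref{dyadic}, the operators $E_b:H^p\to\ell^p$ and $A_a:\ell^q\to H^q$ are uniformly bounded. Define also $A_0y=\sum_jy_jg_j$, where
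\[
g_j=\begin{cases}\kappa_{t_j}-\kappa_{t_{j-1}}\quad(g_0=1),&q=1,\\ \kappa_{t_j},&1<q<\infty,\\ \kappa_{t_j}-\kappa_{t_{j+1}},&q=\infty.\end{cases}
\]
This operator is bounded for the same reasons. Since $\sum_j\epsilon_{jk}g_j=\kappa_{t_k}$ pointwise, $A_0T_\mu c=\sum_kd_kc_k\kappa_{t_k}$.

Let $\Theta_n$ be the diagonal operator on $\ell^p$ with entries $d_k^{-1}2^{k/p}\int_{I_k}u^n\,d\lambda$, taken to be zero if $d_k=0$. Then $\|\Theta_n\|\lesssim(2/3)^n$. Integrating the product of the two expansions over each $I_k$ gives
\[
\h_\mu=\sum_{b\ge0}A_0T_\mu\Theta_bE_b+\sum_{a\ge1}\sum_{b\ge0}A_aD\Theta_{a+b}E_b .
\]
The rearrangement is justified at each $z\in\D$, since $\sum_k\mu(I_k)\sup_{\Delta_k}|f|<\infty$ by the boundedness of $M$. The series converges in $\A$, and $\|\h_\mu\|_\A\lesssim\|T_\mu\|_\A$.

\emph{Necessity.} Suppose that $\h_\mu\in\A$. Let $\chi_j(t)=2^{-j/q}\kappa_t(t_j)$ and $\psi_j=(\nabla\chi)_j$. We claim that
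\begin{equation}\label{chi}
\begin{gathered}
|\chi_j-\epsilon_{jl}|\lesssim2^{-\delta|j-l|}\quad\text{and}\quad0\le\psi_j\lesssim2^{-\delta|j-l|}\quad\text{on }I_l,\\
\psi_j\gtrsim1\quad\text{on }I_j .
\end{gathered}
\end{equation}
For $1<q<\infty$ this is immediate from \eqref{kernel}. For $q=1$, apply \eqref{kernel} to
\[
\chi_j=\frac{1-t_j}{1-tt_j}=1-\frac{t_j(1-t)}{1-tt_j},\qquad
\psi_j=\frac{(t_{j+1}-t_j)(1-t)}{(1-tt_j)(1-tt_{j+1})}.
\]
For $q=\infty$, use $\psi_0=1-t$ and
\[
\chi_j=\frac{1-t}{1-tt_j}=1-\frac{t(1-t_j)}{1-tt_j},\qquad
\psi_j=\frac{t(1-t)(t_j-t_{j-1})}{(1-tt_j)(1-tt_{j-1})}\quad(j\ge1).
\]

The operator $Y=R\h_\mu B$ belongs to $\A$ and has entries $Y_{jk}=\int\chi_j\phi_k\,d\lambda$. The entries of $\nabla Y$ are $\int\psi_j\phi_k\,d\lambda$. By \eqref{bump} and \eqref{chi} they satisfy \eqref{ad}, and the $k$-th diagonal entry is $\gtrsim d_k$. Multiplying $\nabla Y$ on the right by a bounded diagonal operator, we obtain an operator $Z$ which satisfies \eqref{ad}, has diagonal $D$, and obeys $\|Z\|_\A\lesssim\|\h_\mu\|_\A$.

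We now split the indices into sparse classes, following an idea of Luecking \cite{Lu}. Let $Q_i$ be the coordinate projection onto the indices congruent to $i$ modulo $N$, and let $Z_N=\sum_{i=0}^{N-1}Q_iZQ_i$. The matrix $Z_N-D$ satisfies the hypotheses of Lemma \ref{almost}, with $C$ independent of $N$. So $Z_N=D+\mathcal E(D)$. Fix $N=N(p,q,\beta)$ with $C\eta_N\le1/2$. Since $D$ is bounded,
\[
D=\sum_{n\ge0}(-\mathcal E)^nZ_N
\]
in operator norm. The series also converges in $\A$, so $\|D\|_\A\lesssim\|\h_\mu\|_\A$.

It remains to pass from $D$ to $T_\mu$. Let $d_k'=\int\phi_k\,d\lambda$, so that $d_k\lesssim d_k'<\infty$, and let $T'=(\epsilon_{jk}d_k')$. Then
\[
(Y-T')_{jk}=\sum_l\int_{I_l}\bigl[(\chi_j-\epsilon_{jl})+(\epsilon_{jl}-\epsilon_{jk})\bigr]\phi_k\,d\lambda .
\]
If $\epsilon_{jl}\ne\epsilon_{jk}$, then $|j-l|\le|k-l|$. Hence $Y-T'$ satisfies \eqref{ad}, by \eqref{bump} and \eqref{chi}. Lemma \ref{almost} with $N=0$ gives $\|Y-T'\|_\A\lesssim\|D\|_\A$. Finally, $T_\mu$ is $T'$ multiplied on the right by a bounded diagonal operator. So $\|T_\mu\|_\A\lesssim\|\h_\mu\|_\A$.
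\end{proof}

Part (i) of the following corollary is \cite[Theorem 5]{CGP} when $p=2$ and $r>1$. For $p=2$ and any $r$ it can also be derived from \cite{Lu}.

\begin{corollary}
\begin{itemize}
\item[(i)] Let $1<p<\infty$ and $0<r<\infty$. Then $\h_\mu$ is bounded on $H^p$ with approximation numbers in $\ell^r$ if and only if $\sum_n(n+1)^{r-1}\mu_n^r<\infty$.
\item[(ii)] Let $1\le p\le\infty$, $1<q<\infty$ and $1/r=1-\max\{1/p-1/q,\,0\}$. Then $\h_\mu:H^p\to H^q$ is nuclear if and only if $\{d_k\}\in\ell^r$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The operators with approximation numbers in $\ell^r$ form a quasi-Banach ideal. The approximation numbers of $D:\ell^p\to\ell^p$ are the decreasing rearrangement of $d_k=2^k\mu(I_k)$ (see \cite[Chapters 11 and 14]{Pi} for both facts). By Theorem \ref{ideals}, the condition on $\h_\mu$ is equivalent to $d\in\ell^r$.

We have $t^{2^j-1}\gtrsim1$ on $I_j$ and $t^{2^j-1}\lesssim\min\{1,4^{k-j}\}$ on $I_k$. Hence
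\[
d_j\lesssim2^j\mu_{2^j-1}\lesssim\sum_k2^{-|j-k|}d_k .
\]
Since the moments decrease, $\sum d_k^r\asymp\sum_j(2^j\mu_{2^j-1})^r\asymp\sum_n(n+1)^{r-1}\mu_n^r$.

(ii) For these exponents, Tong \cite{Tg} proved that a diagonal operator from $\ell^p$ to $\ell^q$ is nuclear if and only if its diagonal belongs to $\ell^r$. Apply Theorem \ref{ideals}.
\end{proof}

\end{document}
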